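\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf Polar Varieties and Real Elimination\\ without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $S$ be the set of real points of an arbitrary affine variety $W$
defined over $\Q$. We show that a point of each connected component of $S$ can
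be found in time polynomial in the size and geometric degree of the input
system and in the degrees of the generic polar varieties of $W$. Such a bound
was known for smooth $S$. Here even the components that consist only of
singular points are found. The underlying geometric fact is that, if the polar
degrees of $W$ have sum $\Delta$, then $S$ has at most $\Delta^2$ connected
components and its Zariski closure has degree at most $\Delta^2$. The exponent
$2$ is optimal. We also show that, unless $\mathrm{NP}=\mathrm{RP}$, the
\emph{real degree} proposed by Bank, Giusti, Heintz and Mbakop does not govern
the complexity of real solving, and we give a modification of it that does.
\end{abstract}

\section{Introduction}

In this paper we attach to every complex affine variety $W$ defined over the
reals a curve whose degree is controlled by the generic polar varieties of $W$.
One fiber of this curve contains a point of each connected component of the
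real trace of $W$, whatever the singularities of $W$ may be. The curve can be
computed efficiently. This gives an algorithm of intrinsic complexity for real
equation solving which needs no geometric hypothesis on its input. We begin by
describing the results.
\smallskip

Let $f_1,\ldots,f_p\in\Q[X_1,\ldots,X_n]$ have degree at most $d$ and be given
by a division--free arithmetic circuit of size $L$. Put
\[
W:=V(f_1,\ldots,f_p)\subset\C^n,\qquad S:=W\cap\R^n .
\]
Assume for the moment that $f_1,\ldots,f_p$ is a reduced regular sequence. Let
$\delta$ be the largest among the degrees of the varieties $V(f_1,\ldots,f_k)$
and of the generic polar varieties of $W$. Bank, Giusti, Heintz and Mbakop
\cite{bghm1,bghm} found a point in each connected component of $S$ with
\[
\binom{n}{p-1}L(nd\delta)^{O(1)}
\]
arithmetic operations, provided that $S$ is compact and that the Jacobian has
rank $p$ at every point of $S$. They regarded these hypotheses as the price of
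linking the cost of real solving to the geometry of the complex variety $W$.
\smallskip

Our main result, Theorem \ref{th:main}, says that this price need not be paid.
With \emph{the same} parameter $\delta$, and with \emph{no} assumption on $S$,
the problem is solved by a probabilistic algorithm using
\[
L(nd\delta)^{O(1)}
\]
operations. Arbitrary equations, which need not form a regular sequence or
generate a radical ideal, are covered as well. No invariant of the singular
locus of $W$, or of a smoothing of $W$, enters the bound.
\smallskip

The geometric part of the argument is carried out in Section 2. We work with the
degree $\Delta$ of the conormal variety of $W$, which is at most the sum of the
polar degrees. In generic coordinates, the squared distance to a generic complex
point $c$ has $\Delta$ critical points on the smooth part of $W$. These points
are in general too few to represent the components of $S$. We therefore form the
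$\Delta^2$ \emph{pairs} consisting of a critical point for $c$ and a critical
point for $\bar c$. These pairs move along a curve with parameter $t$. For $t>0$
the equations of the curve are the critical equations of
\[
|\mathrm{Re}\,z-a|^2+t^{-1}|\mathrm{Im}\,z|^2+2\,b\cdot\mathrm{Im}\,z
\qquad(c=a+\ii b)
\]
on the \emph{complex} variety $W$. As $t\to0$, the local minima of this function
reach every component of $S$. The decisive point is that on a complex variety,
unlike a real one, every local minimum satisfies the limiting Lagrange condition
of the smooth part. Hence the singular strata never have to be considered.
\smallskip

It follows that $S$ has at most $\Delta^2$ connected components (Theorem
\ref{th:R}). The same argument shows that the variety of the real radical, that
is, the Zariski closure of $S$, has degree and conormal degree at most
$\Delta^2$ (Theorem \ref{th:Z}). Both bounds are attained up to a factor
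$8+o(1)$ (Example \ref{ex:sharp}).
\smallskip

In extrinsic terms one has $\delta\le p^{n-p}d^n$ for a reduced regular sequence
\cite{bghm}. Our worst case is therefore of order $L(nd)^{O(n)}$, and we do not
improve on the general $d^{O(n)}$ algorithms \cite{bpr}. The gain occurs when the
polar degrees are small, and it can then be exponential. Example \ref{ex:res}
describes irreducible hypersurfaces $f=0$ with $\Delta\le n^6$ for which every
smoothing $f=\varepsilon$ has $\Delta\ge2^{n/3-1}$.
\smallskip

The paper \cite{bghm} ends by replacing $\delta$ with a smaller \emph{real
degree} $\delta^*$. This requires an oracle which decides the existence of real
zeros, and the authors call for an efficient realization of that oracle. We show
that no algorithm is polynomial in $\delta^*$ unless $\mathrm{NP}=\mathrm{RP}$
(Proposition \ref{pr:hard}). On the other hand, our algorithm can take the place
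of the oracle. This leads to a bound which involves only the polar degrees of
those intermediate components that have real points (Theorem \ref{th:realdeg}).
\smallskip

Let us compare this with earlier work. For smooth varieties, compactness was
removed in \cite{ss,bghp}, and critical points are computed with intrinsic
complexity in \cite{deg,ssp}. Polar varieties may fail to represent the components
of a singular real variety already in the plane \cite{mp}. The two usual remedies
are to deform the equations \cite{rrs,hau} or to recurse on singular loci
\cite{ars}. Their cost depends on the deformed variety or on the iterated
singular loci. Closest to our aim are the algorithms of \cite{bghlp,bgh} for
singular hypersurfaces and complete intersections. They treat only the components
on which the Jacobian has generically full rank, and their cost is governed by new
invariants, such as the degrees of the bipolar varieties. In return they produce
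\emph{smooth} sample points, which we do not. For real radicals of singular
varieties see \cite{syz}, which recurses on singular loci.
\smallskip

Several of our ingredients are known. Lemma \ref{le:min} is a variant of a theorem
of Qi, Micha{\l}ek and Lim \cite[Theorem 4.2]{qml}, by which the point of a complex
variety nearest to a generic point avoids any given proper subvariety. The relation
between critical points of the distance and polar degrees is studied in
\cite{dhost}. At $t=1$ our equations are those of the Hermitian distance problem
\cite{fur}. Penalization is a classical device, and the limit $t\to0$ is an
algebraic relative of the characteristic inverse image of Kashiwara and Schapira
\cite[Chapter VI]{ks}. The symbolic Newton lifting comes from the Kronecker solver
\cite{gls}.

\section{Polar Varieties}

\subsection{Notations and Basic Notions}

Varieties are closed subvarieties of a complex affine space, not necessarily
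irreducible. The degree of a variety is the sum of the degrees of its irreducible
components. It is multiplicative on products, does not increase under closures of
linear images, and satisfies the B\'ezout inequality
$\deg(Z\cap Z')\le\deg Z\deg Z'$. A variety of degree $D$ is cut out by polynomials
of degree at most $D$. See \cite{he} for these facts.

We shall use the following consequence. Let $Z\subset\C^N$ be a variety, and let
$B\subset\C^N\times\C$ be defined by equations of degree at most one in
$U\in\C^N$ and at most one in $T\in\C$. Then
\begin{equation}\label{eq:segre}
\deg\bigl((Z\times\C)\cap B\bigr)\le(N+1)\deg Z .
\end{equation}
Indeed, $B$ is a projection of a linear section of the affine Segre variety
$\{(U,T,TU)\}$, which has degree $N+1$.
\smallskip

We write $\xi\cdot z:=\sum_k\xi_kz_k$, without conjugation, and $|z|$ for the
Hermitian norm. Local minima, interiors and connected components refer to the
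strong topology. Throughout this section $W\subsetneq\C^n$ is a variety defined
over $\R$, and $S:=W\cap\R^n$.

\begin{definition}
Let $Y\subsetneq\C^n$ be irreducible of dimension $m$. For a smooth point $z$ of
$Y$ put $N_zY:=\{\xi\in\C^n\mid \xi\cdot T_zY=0\}$. The \emph{conormal variety}
$\Lambda(Y)\subset\C^n\times\C^n$ is the closure of the set of pairs $(z,\xi)$ with
$z$ smooth and $\xi\in N_zY$. It is irreducible of dimension $n$.

For $0\le j\le m$, the $j$--th \emph{generic polar variety} $Y_j$ is the closure of
the set of smooth points $z$ with $N_zY\cap E\neq\{0\}$, where $E$ is a generic
linear subspace of dimension $m-j+1$. It is empty or of pure dimension $m-j$, and
$Y_0=Y$ (see \cite{pie,bghm}).

Letting $Y$ run over the irreducible components of $W$, we put
\[
\Lambda(W):=\bigcup_Y\Lambda(Y),\qquad
\Delta(W):=\deg\Lambda(W),\qquad
\delta_j(W):=\sum_Y\deg Y_j .
\]
We call $\Delta(W)$ the \emph{conormal degree} and the $\delta_j(W)$ the
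\emph{polar degrees} of $W$. We abbreviate $\Lambda:=\Lambda(W)$ and
$\Delta:=\Delta(W)$.
\end{definition}

For a reduced complete intersection, $\delta_j(W)$ is the degree of the polar
variety denoted by $\widetilde W_j$ in \cite{bghm}. The variety $\Lambda$ is stable
under complex conjugation and under scaling of $\xi$. The next two lemmas are
affine versions of standard facts (compare \cite{dhost}).

\begin{lemma}\label{le:deg}
We have $\deg W\le\Delta\le\sum_j\delta_j(W)$.
\end{lemma}

\begin{proof}
It suffices to treat one component $Y$, of dimension $m$. The first inequality
holds because $Y$ is a projection of $\Lambda(Y)$.

Consider the cone in $\C^{n+1}\times\C^{n+1}$ over the closure of $\Lambda(Y)$ in
$\PP^n\times\PP^n$. Its degree is the sum of the bidegrees of that closure
\cite{vdw}, and $\Lambda(Y)$ is a linear section of it. Hence
$\deg\Lambda(Y)\le\sum_k\#\bigl(\Lambda(Y)\cap(A_k\times B_k)\bigr)$, where $A_k$
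and $B_k$ are generic affine subspaces of codimension $k$ and of dimension $k$,
respectively. The terms with $k>m$ vanish.

Let $k\le m$. Then $B_k$ misses the origin and spans a generic linear subspace of
dimension $k+1$. At each of the finitely many intersection points $(z,\xi)$, the
point $z$ is smooth by genericity, so $z\in Y_{m-k}\cap A_k$. Moreover $z$
determines $\xi$, because the affine space $N_zY\cap B_k$ is finite. The $k$--th
term is therefore at most $\deg Y_{m-k}$.
\end{proof}

Let $e:\Lambda\to\C^n$ be the map $e(z,\xi):=z-\xi$. We call $c\in\C^n$
\emph{regular} if $e^{-1}(c)$ consists of exactly $\Delta$ points, at each of which
$\Lambda$ is smooth and $e$ is a local isomorphism.

\begin{lemma}\label{le:gen}
After a generic real linear change of coordinates, the map $e$ is finite and a
generic point $c\in\C^n$ is regular.
\end{lemma}

\begin{proof}
The change $z\mapsto Az$ acts on $\xi$ by the inverse transpose of $A$. In the old
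coordinates, the kernel of the new map $e$ is $\{\xi=Gz\}$ with $G=A^{T}A$. The map
$A\mapsto A^TA$ is dominant onto the symmetric matrices.

For a point $(z:\xi)\in\PP^{2n-1}$, the symmetric matrices with $\xi=Gz$ form a set
of codimension $n$ if $z\ne0$, and there are none if $z=0$. The points at infinity
of $\Lambda$ form a set of dimension $n-1$. So for generic $A$ the center of the
linear projection $e$ misses the projective closure of $\Lambda$. Then $e$ is finite
of degree $\Delta$, and it is generically unramified.
\end{proof}

When the conclusion of Lemma \ref{le:gen} holds, we say that the variables are in
\emph{generic position} for $W$.

\subsection{Local Minima on Complex Varieties}

Write $z=x+\ii y$ with $x,y\in\R^n$. For a real polynomial $F(x,y)$ put
$\partial F:=\frac12(\nabla_xF-\ii\nabla_yF)$. The differential of $F$ is then
$v\mapsto2\,\mathrm{Re}(\partial F\cdot v)$. The following lemma is our main tool.
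Its real analogue is false, as the cusp $X_2^2=X_1^3$ with the function $X_1$
shows.

\begin{lemma}[Minimum Lemma]\label{le:min}
Let $z^*$ be a point of $W$, smooth or not, at which the restriction of $F$ to $W$
has a local minimum. Then $(z^*,\partial F(z^*))\in\Lambda$.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $W$ through $z^*$, of dimension $m$. The case $m=0$ is
trivial, so let $m\ge1$. For $z\in Y$ let $C_z$ be the tangent cone, that is, the
set of limits of $\lambda_k(z_k-z)$ with $z_k\in Y$, $z_k\to z$ and
$\lambda_k\in\C$. It is the cone over the exceptional divisor of the blow--up of
$Y$ at $z$. It has dimension $m$, and it equals $T_zY$ if $z$ is smooth
\cite[\S5A]{mum}. Its annihilator $C_z^\perp$ is thus a complex vector space of
dimension at most $n-m$.

We claim that $\partial G(z)\in C_z^\perp$ whenever a real polynomial $G$ has a
local minimum on $Y$ at $z$. Let $0\ne v\in C_z$. Choose a curve in the blow--up
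which passes through $[v]$ and does not lie in the exceptional divisor. It yields a
holomorphic arc $z+\tau^kv+O(\tau^{k+1})$ in $Y$. Along this arc $G$ equals
\[
G(z)+2\,\mathrm{Re}\bigl(\tau^k\,\partial G(z)\cdot v\bigr)+O(|\tau|^{k+1}).
\]
Since $\tau^k$ takes every argument, $\partial G(z)\cdot v=0$. This proves the
claim.

For $w\in\C^n$ put $G_w:=F+|z-z^*|^2-2\,\mathrm{Re}(w\cdot z)$, so that
$\partial G_w=\partial G_0-w$. The set of pairs $(z,\xi)$ with $z$ singular in $Y$
and $\xi\in C_z^\perp$ is semialgebraic, of real dimension at most
\[
2(m-1)+2(n-m)=2n-2 .
\]
Its image $B$ under $(z,\xi)\mapsto\partial G_0(z)-\xi$ is therefore nowhere dense
in $\C^n$.

Fix a closed ball $U$ around $z^*$ such that $z^*$ is the only minimizer of $G_0$
on $Y\cap U$. Let $w$ tend to $0$ outside $B$, and let $z_w$ minimize $G_w$ on
$Y\cap U$. Then $z_w\to z^*$. So $z_w$ is eventually a local minimizer on $Y$, and
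$\partial G_w(z_w)\in C_{z_w}^\perp$ by the claim. As $w\notin B$, the point $z_w$
is smooth in $Y$. Hence $(z_w,\partial G_w(z_w))\in\Lambda$, and we conclude by
passing to the limit.
\end{proof}

\subsection{Existence of Real Points in the Doubled Polar Curve}

From now on we allow complex values of $x$ and $y$, and we introduce
\[
\Lambda^{(2)}:=\{(x,y,u,v)\in\C^{4n}\mid
(x+\ii y,u+\ii v)\in\Lambda,\ (x-\ii y,u-\ii v)\in\Lambda\}.
\]
This variety is linearly isomorphic to $\Lambda\times\Lambda$. It has pure dimension
$2n$ and degree $\Delta^2$, and it is defined over $\Q$ if $W$ is. For
$a,b\in\R^n$ and $t\in\C$ we consider its linear section
\[
\Sigma_t:=\Lambda^{(2)}\cap\{\,u=x-a,\ \ y+t(v+b)=0\,\}.
\]

\begin{lemma}\label{le:pen}
Let $a,b\in\R^n$ be arbitrary, and let $U\subset\C^n$ be a compact set meeting $S$.
Suppose that all points of $S\cap U$ nearest to $a$ are interior points of $U$.
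Then, for one such point $x^*$, there are positive numbers $t_k\to0$ and points
$(x_k,y_k,u_k,v_k)\in\Sigma_{t_k}$ with $x_k\to x^*$ and $y_k\to0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the minimum of $|x-a|^2$ on $S\cap U$. For $t>0$ let
$z_t=x_t+\ii y_t$ minimize
\[
F_t:=|x-a|^2+t^{-1}|y|^2+2\,b\cdot y
\]
on $W\cap U$. Then $F_t(z_t)\le\rho$. Since $U$ is bounded, this gives
$|y_t|^2=O(t)$ and $|x_t-a|^2\le\rho+o(1)$. So along some sequence $t_k\to0$ the
points $z_{t_k}$ converge to a point $x^*$ of $S\cap U$ nearest to $a$.

As $x^*$ is interior to $U$, the point $z_{t_k}$ is eventually a local minimizer of
$F_{t_k}$ on $W$. We have $\partial F_t=u+\ii v$ with $u=x-a$ and $v=-y/t-b$. By
Lemma \ref{le:min} the pair $(z_{t_k},u+\ii v)$ belongs to $\Lambda$, and so does
its conjugate. This gives the required point of $\Sigma_{t_k}$.
\end{proof}

Assume now that $c:=a+\ii b$ is regular. Then $\bar c$ is regular too. For $t=-1$
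the linear equations of $\Sigma_t$ read $u=x-a$ and $v=y-b$. Thus the isomorphism
$\Lambda^{(2)}\cong\Lambda\times\Lambda$ identifies
\begin{equation}\label{eq:start}
\Sigma_{-1}\cong e^{-1}(c)\times e^{-1}(\bar c).
\end{equation}
This section is transversal and consists of $\Delta^2$ points. By the implicit
function theorem, these points move along holomorphic branches and remain isolated
in $\Sigma_t$ for $t$ near $-1$. By the B\'ezout inequality, $\Sigma_t$ then has no
further points.

Let $\Sigma$ be the union of those irreducible components of
$\bigcup_t\Sigma_t\times\{t\}$ on which $t$ is not constant. Each of them has points
over almost all $t$, in particular over values near $-1$. It is therefore a curve
containing one of the above branches. For all but finitely many $t$, the fiber of
$\Sigma$ over $t$ is the whole of $\Sigma_t$, and this fiber has at most $\Delta^2$
points.

\begin{definition}
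The \emph{doubled polar curve} $\cC\subset\C^{2n+1}$ of $W$ with respect to $c$ is
the closure of the projection of $\Sigma$ to the coordinates $(x,y,t)$. We put
\[
R:=\{x\in\C^n\mid(x,0,0)\in\cC\}.
\]
\end{definition}

By (\ref{eq:segre}) we have
\begin{equation}\label{eq:degC}
\deg\cC\le(4n+1)\Delta^2 .
\end{equation}
Over $t\neq0$ the projection $\Sigma\to\cC$ is an isomorphism, since $u$ and $v$
are determined by $x,y,t$. The relation $x+\ii y\in W$ holds on $\cC$, whence
$R\subset W$. The function $t$ is open on every local branch of $\cC$, so no fiber
of $\cC$ has more points than the generic one. In particular $\#R\le\Delta^2$.

Finally, let $C$ be a connected component of $S$. The points of $C$ nearest to $a$
form a non--empty compact set, which is disjoint from the closed set $S\setminus C$.
Take a compact neighbourhood $U$ of this set in $\C^n$ which misses $S\setminus C$,
and apply Lemma \ref{le:pen}. For large $k$ we have $(x_k,y_k,t_k)\in\cC$. Hence
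$x^*\in R\cap C$. The same argument applies to a small ball around a strict local
minimizer of $|x-a|$ on $S$. Together with Lemma \ref{le:gen}, this proves the
following result.

\begin{theorem}\label{th:R}
Let $W\subsetneq\C^n$ be any variety defined over $\R$, and let $c=a+\ii b$ be
regular. Then $R$ is a subset of $W$ with at most $\Delta(W)^2$ elements. For each
connected component $C$ of $S$ it contains a point of $C$ nearest to $a$. It also
contains every strict local minimizer of the distance to $a$ on $S$.

In particular, $S$ always has at most $\Delta(W)^2$ connected components.
\end{theorem}

\subsection{The Zariski Closure of the Real Points}

In this subsection the coordinates are arbitrary. Let $\overline S$ be the Zariski
closure of $S$ in $\C^n$. Let $\cN\subset\C^{2n}$ be the Zariski closure of the set
of pairs $(x,x-a)$, where $a\in\R^n$ and $x$ is a local minimizer of the distance to
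$a$ on $S$.

\begin{theorem}\label{th:Z}
The variety $\cN$ has dimension at most $n$, and its $n$--dimensional components
have total degree at most $\Delta(W)^2$. It contains $\Lambda(\overline S)$.
Consequently
\[
\deg\overline S\le\Delta(\overline S)\le\Delta(W)^2 .
\]
\end{theorem}

\begin{proof}
Let $\Theta\subset\C^{3n}\times\C$ be the closure of the image of
$\Lambda^{(2)}\times(\C\setminus\{0\})$ under
\[
(x,y,u,v,t)\longmapsto(x,\,u,\,-v-y/t,\,t),
\]
and let $\Theta_t\subset\C^{3n}$ be its fiber over $t$. The components of $\Theta$
have dimension at most $2n+1$, and $t$ is constant on none of them. Hence
$\dim\Theta_0\le2n$. For generic $t$, the fiber $\Theta_t$ is the closure of a
linear image of $\Lambda^{(2)}$, so $\deg\Theta_t\le\Delta^2$.

Let $D$ be the total degree of the $2n$--dimensional components of $\Theta_0$. A
generic affine subspace $A$ of codimension $2n$ meets $\Theta_0$ in exactly $D$
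points. Each of them lies on a $(2n+1)$--dimensional component of $\Theta$. It
therefore lies on a component of $(A\times\C)\cap\Theta$ which is a curve with
non--constant $t$. Thus $A\cap\Theta_t$ has at least $D$ isolated points for generic
$t$, and $D\le\Delta^2$.

For the first assertion it now suffices to show that
$\cN\times\C^n\subset\Theta_0$. Let $x$ be a local minimizer of the distance to $a$
on $S$. For $0\le\lambda<1$ put $a_\lambda:=x+\lambda(a-x)$. The identity
\[
|x'-a_\lambda|^2-|x-a_\lambda|^2
=\lambda\bigl(|x'-a|^2-|x-a|^2\bigr)+(1-\lambda)|x'-x|^2
\]
shows that $x$ is a strict local minimizer for $a_\lambda$. Lemma \ref{le:pen}
gives $(x,x-a_\lambda,b)\in\Theta_0$ for every $b\in\R^n$. We let $\lambda\to1$ and
take Zariski closures.

Now let $Z$ be an irreducible component of $\overline S$. The real points which are
smooth in $Z$ and lie on no other component are Zariski dense in $Z$. Near such a
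point $x$, the set $S=\overline S\cap\R^n$ is a manifold whose tangent space is a
real form of $T_xZ$. For every small real $u\in N_xZ$, the point $x$ is therefore a
local minimizer of the distance to $x-u$. It follows that
$\{x\}\times N_xZ\subset\cN$, and hence $\Lambda(Z)\subset\cN$. The last
inequalities follow from this and from Lemma \ref{le:deg}.
\end{proof}

\begin{remark}
\begin{itemize}
\item For generic $a$, the map $(x,u)\mapsto x-u$ has a finite fiber over $a$ in
$\cN$. So the distance to $a$ has finitely many local minimizers on $S$, and all of
them are strict. The set $R$ of Theorem \ref{th:R} then contains \emph{all} local
minimizers, including the singular ones.
\item Inequalities can be treated by the usual reduction. Let $x$ be a point nearest
to $a$ on a component of $S\cap\{g_1\ge0,\ldots,g_s\ge0\}$, and let $I$ be the set of
indices $k$ with $g_k(x)=0$. Then $x$ is a local minimizer on the real trace of
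$W\cap V(g_k:k\in I)$. For generic data it lies in the set $R$ of that variety.
\end{itemize}
\end{remark}

\subsection{Two Examples}

The first example shows that the passage from $\Delta$ to $\Delta^2$ cannot be
avoided.

\begin{example}\label{ex:sharp}
Let $k\ge3$, and let $W\subset\C^2$ be the image of the proper map
$\tau\mapsto(\tau^k,(1-\tau)^k)$. Then $\delta_0(W)\le k$ and $\delta_1(W)\le k-1$,
so $\Delta\le2k-1$. The real values of $\tau$ give a closed connected subset of $S$.
A point $\tau$ of the upper half--plane has a real image exactly when the triangle
$0,1,\tau$ has angles in $(\pi/k)\mathbb Z$ at $0$ and at $1$. There are
$\binom{k-1}{2}$ such triangles. The image of $\tau$ determines $|\tau|$ and
$|1-\tau|$, and hence determines $\tau$ up to conjugation. So these triangles give
distinct isolated points of $S$. Both the number of components of $S$ and
$\deg\overline S$ are thus at least $1+\binom{k-1}{2}\ge(\frac18-o(1))\Delta^2$.
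\end{example}

The second example shows that our bounds are not obtained by smoothing the
equation.

\begin{example}\label{ex:res}
Let $n=3r$, and identify $\C^n$ with the space of pairs $(P,Q)$ of monic polynomials
of degrees $2r$ and $r$. Let $f$ be their resultant. The hypersurface $W=V(f)$ is
irreducible. At a generic point of $W$, the normal vectors are the forms
$\xi:(\dot P,\dot Q)\mapsto\alpha\dot P(\tau)+\beta\dot Q(\tau)$ with
\[
P(\tau)=Q(\tau)=\alpha P'(\tau)+\beta Q'(\tau)=0 .
\]
The tuples $(\tau,\alpha,\beta,\xi)$ form a threefold of degree at most $n^3$. The
three equations above have degree at most $n$, and $\Lambda$ is the closure of a
projection of one component of their zero set. Hence $\Delta(W)\le n^6$.

Now fix $P$ with distinct real roots $\tau_1,\ldots,\tau_{2r}$. On the corresponding
slice $A\cong\R^r$ we have $f=\prod_kQ(\tau_k)$, and the hyperplanes $Q(\tau_k)=0$
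bound at least $2^r$ regions. For a suitable small $\varepsilon\ne0$, the smooth set
$A\cap V(f-\varepsilon)$ has therefore at least $2^{r-1}$ components. Each of them
contains one of the finitely many critical points of the distance to a generic
$a\in A$. These critical points correspond to the points of the linear section of
$\Lambda(V(f-\varepsilon))$ on which $P$ is fixed and the $Q$--part of $\xi$ equals
$Q-a$. Hence $\Delta(V(f-\varepsilon))\ge2^{r-1}$. Since $f$ is weighted
homogeneous, this holds for every $\varepsilon\neq0$.
\end{example}

\section{Real Equation Solving}

As in \cite{bghm}, polynomials are given by division--free arithmetic circuits, and
we count arithmetic operations and comparisons in $\Q$ at unit cost. An operation in
$\K:=\Q(\ii)$ costs $O(1)$. Our algorithms are \emph{probabilistic} in the sense of
\cite{gls}. They choose rational parameters at random, and the result and the time
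bound are valid whenever each choice avoids a proper algebraic subset determined by
the input and the earlier choices.

A finite set $P\subset\C^N$ defined over $\K$ is represented by a \emph{geometric
resolution}. This consists of a rational linear form $\mu$ separating $P$, the
polynomial $q(\theta)=\prod_{\pi\in P}(\theta-\mu(\pi))$, and polynomials
$r_1,\ldots,r_N\in\K[\theta]$ of degree less than $\deg q$ such that
\[
P=\{(r_1(\theta),\ldots,r_N(\theta))\mid q(\theta)=0\}.
\]
If $P$ is defined over $\Q$, these polynomials have rational coefficients. It is
well known that unions, products, images under rational maps and intersections with
hypersurfaces of such sets can be computed in polynomial time. The same holds for
the solution set of a zero--dimensional system in two variables.

We need the following form of Newton lifting. It requires only one starting point on
each component of a curve, and it computes arbitrary special fibers.

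\begin{lemma}\label{le:lift}
Let $H=(H_1,\ldots,H_N)$ be polynomials in $\K[T,U_1,\ldots,U_N]$ given by a circuit
of size $L$, and let $t_0,t_1\in\Q$. Let $P$ be a finite set of zeros of $H(t_0,U)$
at which $\partial H/\partial U$ is invertible. Let $\Gamma$ be the union of the
irreducible components of $V(H)$ which meet $\{t_0\}\times P$, and put
$D:=\deg\Gamma$. From a geometric resolution of $P$ one can compute a geometric
resolution of $\Gamma\cap\{T=t_1\}$ with $L(ND)^{O(1)}$ operations, without knowing
$D$ in advance.
\end{lemma}

\begin{proof}
Through each point of $\{t_0\}\times P$ passes exactly one branch $U=\varphi(T)$ of
$V(H)$. So $\Gamma$ is a curve, $T$ is constant on none of its components, and
$\#P\le D$. Newton iteration over the algebra $\K[\theta]/(q)$ computes all these
branches modulo $(T-t_0)^\kappa$ with $L(ND\kappa)^{O(1)}$ operations \cite{gls}.
Choose a generic linear form $\nu(U)$. It separates the fibers of $\Gamma$ over $t_0$
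and $t_1$. The map $(T,\nu)$ is finite on $\Gamma$ and birational onto a plane curve
of degree $D$.

Suppose first that we know a bound $B\ge D$. By B\'ezout's theorem, a polynomial of
degree at most $B$ vanishes on $\Gamma$ if and only if it vanishes modulo
$(T-t_0)^{B^2+1}$ on our branches. For $1\le l\le N$, the image $\Gamma_l$ of
$\Gamma$ under $(T,\nu,U_l)$ is a closed curve in $\C^3$ of degree at most $B$.
Linear algebra gives a basis of the polynomials of degree at most $B$ vanishing on
$\Gamma_l$, and these polynomials define $\Gamma_l$. We put $T=t_1$ and solve the
resulting system in two variables. This expresses $U_l$ as a function of $\nu$ on
$\Gamma\cap\{T=t_1\}$, which is the required resolution. The cost is $L(NB)^{O(1)}$.

To find $B$ we try $D'=1,2,3,\ldots$ in turn. By linear algebra we look for
$G\neq0$, and then for $A_1,\ldots,A_N$, all in $\K[T,M]$ and of degree at most
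$D'$, such that
\[
G(T,\nu)\equiv0,\qquad G_M(T,\nu)\,U_l\equiv A_l(T,\nu)
\pmod{(T-t_0)^{D'^2+1}}
\]
on the branches. Here $G_M:=\partial G/\partial M$. We accept $D'$ if
$G_M(t_0,\nu)$ has no zero on $P$, if $G_M$ is invertible modulo $G$ in $\K(T)[M]$,
and if $H(T,A/G_M)\equiv0$ modulo $G$. The last two conditions are tested at a random
value of $T$.

If $D'$ is accepted, the map $(T,A/G_M)$ sends the plane curve $G=0$ into $V(H)$ and
produces a branch through each point of $\{t_0\}\times P$. By uniqueness these are
our branches. So the closure of the image contains $\Gamma$, and we may take
$B:=D'^2$.

The value $D'=D$ is accepted. Indeed, $G$ is then the reduced equation of the plane
image of $\Gamma$. Near the image of a point of $\{t_0\}\times P$ this plane curve is
a single graph over $T$, so $G_M\ne0$ there. The $A_l$ exist, as one sees by
differentiating the identity $G(T,\nu(U))=0$ on $\Gamma$ with respect to the
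coefficients of $\nu$. Finally, the congruences now imply identities on $\Gamma$, so
that $H(T,A/G_M)\equiv0$ modulo $G$. Thus $B\le D^2$.
\end{proof}

The set $R$ of Theorem \ref{th:R} is obtained by two applications of this lemma.

\begin{proposition}\label{pr:core}
Let $h_1,\ldots,h_p\in\Q[X_1,\ldots,X_n]$ be given by a circuit of size $L$. Put
$m:=n-p$ and $J:=\det(\partial h_k/\partial X_{m+l})_{1\le k,l\le p}$. Let $W$ be a
union, defined over $\Q$, of irreducible components of $V(h_1,\ldots,h_p)$ on none of
which $J$ vanishes identically. Let the variables be in generic position for $W$, and
let $\gamma_1,\ldots,\gamma_m\in\Q$ be generic.

Suppose that we are given a geometric resolution of a set
$P\subset W\cap\{X_1=\gamma_1,\ldots,X_m=\gamma_m\}$ which meets every irreducible
component of $W$. Then a geometric resolution of $R$ over $\Q$, for a generic
$c\in\K^n$, can be computed with $L(n\Delta(W))^{O(1)}$ operations.
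\end{proposition}

\begin{proof}
\emph{Local equations for $\Lambda$.} Append the row $\xi$ to the Jacobian of
$h_1,\ldots,h_p$. For $1\le k\le m$ let $M_k(z,\xi)$ be the $(p+1)$--minor with
columns $k,m+1,\ldots,n$. It is the sum of $\pm J(z)\xi_k$ and a linear form in
$\xi_{m+1},\ldots,\xi_n$. The $n$ polynomials
\[
\cH:=(h_1,\ldots,h_p,M_1,\ldots,M_m)
\]
have a circuit of size $Ln^{O(1)}$ and vanish on $\Lambda$. Near each point of
$\Lambda$ with $J(z)\neq0$ they define $\Lambda$ and have independent differentials.

Choose generic $\gamma_{m+1},\ldots,\gamma_n\in\Q$ and $a,b\in\Q^n$, and put
$\gamma:=(\gamma_1,\ldots,\gamma_n)$ and $c:=a+\ii b$. Then $c$ is regular. By
genericity, $J$ has no zero on $P$, on $e^{-1}(c)$ or on $e^{-1}(\bar c)$.
\smallskip

\emph{First lifting.} Put $\sigma(z,\xi):=(z_1,\ldots,z_m,\xi_{m+1},\ldots,\xi_n)$
and
\[
\Gamma:=\{(z,\xi,T)\in\Lambda\times\C\mid(1-T)(\sigma-\gamma)+T(e-c)=0\}.
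\]
This is the preimage of the line through $(\gamma,0)$ and $(c,1)$ under the map
\[
\Phi:\Lambda\times\C\to\C^{n+1},\qquad\Phi:=\bigl((1-T)\sigma+Te,\ T\bigr).
\]
Let $Y$ be a component of $W$. The differential of $\Phi$ is invertible at a generic
point of $\Lambda(Y)\times\{1\}$, so $\Phi$ is dominant on $\Lambda(Y)\times\C$. By
Bertini's theorem, the preimage of a generic line under a dominant morphism from an
irreducible variety is irreducible \cite[Theorem 3.3.1]{laz}. Hence $\Gamma$ consists
of one irreducible curve for each component $Y$. By (\ref{eq:segre}) its degree is at
most $(2n+1)\Delta$.

For each $z\in P$, the equations $M_1=\cdots=M_m=0$ determine a unique normal vector
$\xi$ with $\sigma(z,\xi)=\gamma$. The resulting points $(z,\xi,0)$ meet every
component of $\Gamma$. Since $J(z)\ne0$, they are simple zeros at $T=0$ of the system
\[
\cH=0,\qquad(1-T)(\sigma-\gamma)+T(e-c)=0 .
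\]
Lemma \ref{le:lift}, with $t_0=0$ and $t_1=1$, yields a geometric resolution of
$e^{-1}(c)$. Conjugating its coefficients gives one of $e^{-1}(\bar c)$.
\smallskip

\emph{Second lifting.} By (\ref{eq:start}), the product of these two sets gives the
fiber of $\cC$ over $t=-1$. This fiber meets every component of $\cC$. Since
$\Lambda$ is stable under scaling of $\xi$, the curve $\cC$ satisfies the $2n$
equations
\[
\cH\bigl(x\pm\ii y,\ t(x-a)\mp\ii(y+tb)\bigr)=0 .
\]
The section $\Sigma_{-1}$ is transversal, and $J$ has no zero on $e^{-1}(c)$ or
$e^{-1}(\bar c)$. So the points of the fiber over $t=-1$ are simple zeros of these
equations. Lemma \ref{le:lift}, with $t_0=-1$ and $t_1=0$, yields
$\cC\cap\{t=0\}$. By (\ref{eq:degC}) the cost is $L(n\Delta)^{O(1)}$. We obtain $R$
by keeping the points with $y=0$. It is defined over $\Q$, because $\Lambda^{(2)}$,
$a$ and $b$ are.
\end{proof}

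We come to the main result. Let $f_1,\ldots,f_p\in\Q[X_1,\ldots,X_n]$ be non--zero,
and put $V_k:=V(f_1,\ldots,f_k)$, $W:=V_p$ and $S:=W\cap\R^n$. We distinguish two
cases.
\begin{itemize}
\item[(i)] The polynomials form a \emph{reduced regular sequence}: they form a regular
sequence and every ideal $(f_1,\ldots,f_k)$ is radical. Then we put
$\delta_{\rm sys}:=\max_k\deg V_k$.
\item[(ii)] The polynomials are arbitrary. Then $\delta_{\rm sys}$ denotes the
geometric degree of the affine system in the sense of \cite{jkss}. It is defined in
the same way from generic combinations of the $f_k$, and it is at most $d^n$.
\end{itemize}
In both cases we put
\[
\delta:=\max\{\delta_{\rm sys},\,\delta_0(W),\ldots,\delta_{n-1}(W)\}.
\]
In case (i) this is the parameter of \cite{bghm}. By Lemma \ref{le:deg} we have
$\Delta(W)\le n\delta$.

\begin{theorem}\label{th:main}
There is a probabilistic algorithm which takes a division--free circuit of size $L$
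for polynomials $f_1,\ldots,f_p$ of degree at most $d$. It returns polynomials
$q,r_1,\ldots,r_n\in\Q[\theta]$ of degree at most $\Delta(W)^2$, together with the
Thom encodings of the real zeros of $q$, such that
\[
\{(r_1(\theta),\ldots,r_n(\theta))\mid\theta\in\R,\ q(\theta)=0\}
\]
is a subset of $S$ meeting every connected component of $S$. In particular, it
decides whether $S$ is empty. No assumption is made on $S$.

In case (i) the algorithm performs $L(nd\delta)^{O(1)}$ operations. In case (ii) it
begins with the bounded--error procedure of \cite{jkss}, whose expected cost is
$pL(nd\delta)^{O(1)}$, and the remaining steps obey a bound of the same form.
\end{theorem}

\begin{proof}
We make a generic linear change of variables, which is undone at the end, and we choose
generic $\gamma_1,\gamma_2,\ldots\in\Q$.

In case (i) we take $h_k:=f_k$. The Jacobian has generically rank $p$ on every
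component of $W$. In generic coordinates, the minor $J$ therefore vanishes identically
on no component. The Kronecker solver \cite[Theorem 1]{gls} computes a geometric
resolution of $W\cap\{X_1=\gamma_1,\ldots,X_m=\gamma_m\}$ with
$L(nd\delta_{\rm sys})^{O(1)}$ operations. Proposition \ref{pr:core} then gives $R$,
which meets every component of $S$ by Theorem \ref{th:R}.

In case (ii) let $W^{(m)}$ be the union of the $m$--dimensional components of $W$. By
\cite[Theorem 1]{jkss}, circuits for the Chow forms of all the $W^{(m)}$ are computed
with bounded error probability at expected cost $pL(nd\delta_{\rm sys})^{O(1)}$. Let
$Z_0,\ldots,Z_n$ be homogeneous coordinates. For $1\le k\le n-m$ we evaluate the Chow
form of $W^{(m)}$ at the $m+1$ hyperplanes
\[
Z_1=X_1Z_0,\quad\ldots,\quad Z_m=X_mZ_0,\quad Z_{m+k}=X_{m+k}Z_0 ,
\]
and call the result $h_k$. In generic coordinates, $h_k$ is the reduced equation of
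the projection of $W^{(m)}$ to $X_1,\ldots,X_m,X_{m+k}$, and up to a constant it is
monic in $X_{m+k}$. So $J=\prod_k\partial h_k/\partial X_{m+k}$ vanishes identically on
no component of $W^{(m)}$, and these components are components of
$V(h_1,\ldots,h_{n-m})$.

Fixing instead the first $m$ hyperplanes to be $Z_k=\gamma_kZ_0$, we get the Chow form
of the finite fiber over $(\gamma_1,\ldots,\gamma_m)$. Differentiation and
interpolation turn it into a geometric resolution. We apply Proposition \ref{pr:core}
to each $W^{(m)}$ and take the union of the results. It has at most
$\sum_m\Delta(W^{(m)})^2\le\Delta(W)^2$ points. It meets every connected component of
$S$, since each of these contains a connected component of some $W^{(m)}\cap\R^n$.

In both cases we have obtained a geometric resolution over $\Q$. Its real points
correspond to the real zeros of $q$, whose Thom encodings are computed with
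$(\deg q)^{O(1)}$ operations \cite{bpr}.
\end{proof}

We now turn to the real degree, and we assume that $f_1,\ldots,f_p$ is a reduced
regular sequence. In \cite{bghm}, a $\Q$--irreducible component of a variety is called
\emph{real} if it has a smooth real point. The \emph{real degree} $\delta^*$ is defined
like $\delta$, but only the real components of the $V_k$ and of the polar varieties of
$W$ are counted. For smooth compact $S$, the final remark of \cite{bghm} gives the
bound $\binom{n}{p-1}L(nd\delta^*)^{O(1)}$, using one oracle for factoring univariate
polynomials over $\Q$ and another for deciding the existence of real zeros. The first
oracle is harmless in the bit model. The second one cannot be removed.

\begin{proposition}\label{pr:hard}
Consider reduced regular sequences with $p=n-1$, $d\le6$ and $\delta^*\le6$, for which
$S$ is non--empty and compact and the Jacobian has rank $p$ on $S$. If a probabilistic
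Turing machine finds a point of $S$ in polynomial time for all such systems, then
$\mathrm{NP}=\mathrm{RP}$.
\end{proposition}

\begin{proof}
By the theorem of Valiant and Vazirani \cite{vv}, it suffices to find in random
polynomial time the satisfying assignment $s^*\in\{0,1\}^N$ of any 3--CNF formula which
has exactly one. For a clause $C$, let $\phi_C$ be the product of factors $X_k$ or
$1-X_k$ which equals $1$ on the assignments violating $C$ and $0$ on the others. Put
$n:=N+2$ and
\[
g:=\sum_{k=1}^N(X_k^2-X_k)^2+\sum_C\phi_C^2,
\]
\[
f_1:=X_{N+1}^2+X_{N+2}^2+g-\tfrac1{400},\qquad
f_{k+1}:=X_k^2-X_k\quad(1\le k\le N).
\]
Substituting any $s\in\{0,1\}^k$ for $X_1,\ldots,X_k$ in $f_1$ gives a polynomial
$X_{N+1}^2+X_{N+2}^2+h$ with $h\ne0$ free of $X_{N+1},X_{N+2}$. Such a polynomial is
absolutely irreducible. So the sequence is reduced and regular, and $V_{k+1}$ has one
component of degree at most $6$ for each prefix $s$.

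At a real zero of $f_1$ we have $g\le1/400$. Hence each of $X_1,\ldots,X_N$ is within
$1/10$ of $0$ or $1$. The rounded assignment satisfies every clause, since otherwise
some $\phi_C^2$ would be at least $(9/10)^6$. It is therefore $s^*$. Thus only one
component of each $V_{k+1}$ has real points.

The set $S$ is the smooth circle $X_{N+1}^2+X_{N+2}^2=1/400$ over $s^*$, and the real
part of the first polar variety consists of two points. Hence $\delta^*\le6$. Any point
of $S$ reveals $s^*$. This remains so after a random linear change of variables.
\end{proof}

The parameter $\delta^*$ ignores the polar varieties of the intermediate varieties
$V_k$. Once these are taken into account, the second oracle becomes unnecessary. Let
$V_k^\circ$ be the union of the $\Q$--irreducible components of $V_k$ which contain a
real point, smooth or not, and put
\[
\delta^\circ:=\max_{1\le k\le p}\Delta(V_k^\circ).
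\]
Components without real points do not contribute to $\delta^\circ$. Their test needs
the full strength of Proposition \ref{pr:core}, because the $V_k$ may be singular and
unbounded even if $S$ is smooth and compact. As in \cite{bghm}, a bound for the
parameter is part of the input.

\begin{theorem}\label{th:realdeg}
Let a reduced regular sequence $f_1,\ldots,f_p$ and a bound $B\ge\delta^\circ$ be
given. Count the factorization over $\Q$ of a univariate polynomial of degree $D$ as
$D^{O(1)}$ operations. Then a probabilistic algorithm finds a point of each connected
component of $S$ with $L(ndB)^{O(1)}$ operations.
\end{theorem}

\begin{proof}
Choose generic coordinates and generic $\gamma_1,\ldots,\gamma_n$. Put
$V_0^\circ:=\C^n$ and $A_k:=\{X_j=\gamma_j\text{ for }j\le n-k\}$. We compute geometric
resolutions of the finite sets $V_k^\circ\cap A_k$ by induction on $k$.

The variety $V':=V_k^\circ\cap V(f_{k+1})$ is a union of components of $V_{k+1}$, and
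$\deg V'\le dB$ by Lemma \ref{le:deg}. It contains $V_{k+1}^\circ$, because a component
of $V_{k+1}$ with a real point lies in a component of $V_k$ with a real point. One
lifting and intersection step of the Kronecker solver \cite{gls} computes
$V'\cap A_{k+1}$ from $V_k^\circ\cap A_k$ with $L(ndB)^{O(1)}$ operations. One
factorization splits this set into at most $dB$ Galois orbits.

Each orbit $P$ lies on a unique $\Q$--irreducible component $Y$ of $V_{k+1}$ and meets
all the absolutely irreducible components of $Y$. We run the procedure of Proposition
\ref{pr:core} on $f_1,\ldots,f_{k+1}$ and $P$, and stop it when it exceeds its time bound
for conormal degree $B$. We keep $P$ if the procedure finishes and its output contains a
real point.

If $Y\subset V_{k+1}^\circ$, then $\Delta(Y)\le B$, and $P$ is kept by Theorem
\ref{th:R}. Otherwise the procedure is stopped, or it returns a subset of $Y$, which has
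no real point. So the orbits which are kept form exactly $V_{k+1}^\circ\cap A_{k+1}$. The
outputs obtained in the last step meet every connected component of
$S=V_p^\circ\cap\R^n$.
\end{proof}

Theorem \ref{th:Z} shows that the variety of the real radical has a size polynomial in
the polar degrees of $W$. We do not know whether it can also be computed within such a
bound. The difficulty is to decide whether a given irreducible variety has a
\emph{smooth} real point, a question which Theorem \ref{th:main} leaves open.

\end{document}
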